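# A short proof of Yasufuku's theorems on Vojta's conjecture and the *abc* conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasufuku proved three theorems relating Vojta's conjecture on certain blowups of $\mathbb P^2$ to Roth's theorem and the $abc$ conjecture. We give short proofs of all three, two of them in stronger form. The proofs use no Farey fractions and no rearrangement of blowups. The method also shows that the full $abc$ conjecture is equivalent to Vojta's conjecture for a family of rational surfaces.

## 1. Introduction

### Notation

Let $k$ be a number field and $S$ a finite set of places containing the archimedean ones. Put $v(a)=-\log|a|_v$ and $v^+=\max(v,0)$. We normalize so that the product formula holds and $h(a)=\sum_v v^+(a)$ is the absolute height of $a\in k^*$. For finite $v$, write $v(a)=\gamma_v\operatorname{ord}_v a$. Set

$$N(a)=\sum_{v\notin S}v^+(a),\qquad N^{1}(a)=\sum_{v\notin S,\ v(a)>0}\gamma_v .$$

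The **$abc$ conjecture** over $k$ says that, for every $S$ and $\varepsilon>0$,

$$(1-\varepsilon)h(x)\le N^1(x-1)+N^1(x)+N^1(1/x)+O(1)\qquad(x\in k\setminus\{0,1\}).\tag{1}$$

**Roth's theorem**, for several places and the targets $0,1,\infty$, is (1) with $N$ in place of $N^1$ [BG, Ch. 6].

Let $D$ be a normal crossings divisor on a smooth projective variety $X$, and let $A$ be ample. **Vojta's conjecture** for $(X,D)$ over $k$ [V87, Conj. 3.4.3] says that, for every $S$ and $\varepsilon>0$,

$$\sum_{v\in S}\lambda_v(D,P)+h_{K_X}(P)\le\varepsilon h_A(P)+O(1)$$

for all $P\in X(k)$ outside a proper Zariski-closed subset.

### The surfaces

Write $(x,y)=[x:y:1]\in\mathbb P^2$. Let $L_1=\{y=0\}$ and $L_2=\{x=0\}$, let $L_3$ be the line at infinity, and put $\Delta=L_1+L_2+L_3$. Let $X_1$ be the blowup of $\mathbb P^2$ at $Q=(1,0)$, with exceptional curve $E_1$.

The *boundary* of a blowup of $\mathbb P^2$ is the reduced preimage of $\Delta$. A *corner* is a point where two boundary components meet. A *tower* $(X,D)$ is a surface obtained from $X_1$ by finitely many successive blowups at corners, together with its boundary. These corners are its *centres*. We write $\pi:X\to\mathbb P^2$ for the projection and $\widetilde L_1$ for the strict transform of $L_1$ at any stage.

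Yasufuku starts from any three lines in general position over $\overline{\mathbb Q}$ and a point on exactly one of them. After a finite extension, this configuration is projectively equivalent to ours. Nothing is lost, because all the inequalities in question descend from finite extensions. His surfaces are then exactly the towers whose centres all lie over $Q$.

**Theorem 1.** *Let $(X,D)$ be a tower whose centres all lie over $Q$. Over any number field $k$, the following hold.*

**(a)** *If every centre lies on $\widetilde L_1$, then Vojta's conjecture holds for $(X,D)$.*

**(b)** *The $abc$ conjecture implies Vojta's conjecture for $(X,D)$.*

**(c)** *If some centre does not lie on $\widetilde L_1$, then Vojta's conjecture for $(X,D)$ implies that, for every $S$ and $\varepsilon>0$,*

$$(1-\varepsilon)h(x)\le N^1(x-1)+2N(x)+2N(1/x)+O(1)\qquad(x\in k\setminus\{0,1\}).\tag{2}$$

*In particular, it implies the $abc$ inequality (1) for $S$-units $x$.*

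### Previous results

Parts (a), (b) and the last sentence of (c) are Theorems 1, 3 and 2 of Yasufuku [Y16]. He had treated $X_1$ earlier [Y11].

His Theorem 2′ concerns $S$-integers $x$ with $N(x)\le\rho h(x)+O(1)$. It derives (1) from Vojta's inequality with coefficient $1-3\rho-\varepsilon$, but it deals with Vojta's exceptional set only when $\rho=0$.

I know of no proofs other than his. They describe the exceptional curves by the Stern–Brocot tree and sum the local heights using a new identity for Farey fractions. For (b), they also reorder the blowups separately for each point and each place.

### What is new

The main contribution is the simpler proof, given in Sections 2–4. We never compute the contributions of the individual exceptional curves along the tower.

- Part (a) follows from Roth's theorem because one divisor is reduced.
- Part (b) needs only the fact that a positive intersection number is at least $1$. The proof applies to every tower and gives the truncated form of Vojta's conjecture.
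- Part (c) needs a computation at a single corner, and it does not use Roth's theorem. Inequality (2) improves $1-3\rho-\varepsilon$ to $1-2\rho-\varepsilon$, with no exceptional set for any $\rho$.

Apart from Roth's theorem in (a), we use only basic facts about heights and blowups, finiteness of the class number, and Dirichlet's unit theorem.

A short extra argument in Section 5 gives the following.

**Theorem 2.** *The $abc$ conjecture over $k$ is equivalent to Vojta's conjecture over $k$ for all towers.*

Vojta [V00] deduced the full $abc$ conjecture from his conjecture for rational points using varieties of unbounded dimension. He obtained weaker statements from a threefold and from a surface. To my knowledge, it had not been observed that surfaces suffice for the full conjecture.

### Ideas taken from elsewhere

The behaviour of $K_X+D$ and of truncated counting functions under blowups is used in [V98, §3]; see also [Ya]. The use of Roth's theorem in (a) and the choice of valuations in (c) are adapted from [Y16]. Escaping the exceptional set by a group action appears in [V00, Prop. 2.10]. The rounding device in Theorem 2 appears in [V00, Lemma 3.5].

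## 2. Vojta's inequality on a tower

Blowing up the origin of a plane with coordinates $(\alpha,\beta)$ gives two charts, with coordinates $(\alpha,\beta/\alpha)$ and $(\alpha/\beta,\beta)$. This construction works over $\mathbb Z$. Inductively, every corner is the origin of a chart in which the two boundary components through it are the axes. So every tower has a natural model over $\mathbb Z$, and in this model $X\setminus D$ is the torus $\operatorname{Spec}\mathbb Z[x^{\pm1},y^{\pm1}]$.

Throughout, $P=(x,y)$ with $x\in k\setminus\{0,1\}$ and $y\in k^*$. This omits only finitely many curves of $X$.

Let $G$ be an effective divisor supported on the boundary, and let $v$ be a finite place. Take a local equation of $G$ at the reduction of $P$ modulo $v$, and let $i_v(G)$ be the $v$-adic order of its value at $P$. This nonnegative integer is additive in $G$ and compatible with pullback. The functions $\gamma_v i_v(G)$ are local heights for $G$. Put

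$$N(G,P)=\sum_{v\notin S}\gamma_v\, i_v(G).$$

Since $X\setminus D$ is the torus,

$$i_v(D)\ge1\iff x\text{ or }y\text{ is not a unit at }v.\tag{3}$$

Let $\sigma:(X',D')\to(X,D)$ be the blowup of a corner, with exceptional curve $E$. A corner is a double point of $D$, so

$$K_{X'}\sim\sigma^*K_X+E,\qquad D'=\sigma^*D-E.\tag{4}$$

Thus $K+D$ pulls back to $K+D$. On $X_1$, the boundary is the pullback of $\Delta\sim-K_{\mathbb P^2}$, so there $K+D\sim E_1$. Hence on every tower

$$K_X+D\sim F,\qquad\text{where $F$ is the pullback of $E_1$.}$$

The divisor $F$ is the scheme-theoretic preimage of the point $x-1=y=0$. Its local heights are therefore

$$g_v(P)=\min\bigl(v^+(x-1),\,v^+(y)\bigr),$$

and $g_v(P)=\gamma_v i_v(F)$ for finite $v$. This is the usual interpretation of a greatest common divisor as a height [Si].

On the torus, an ample height $h_A$ is comparable to $h(x)+h(y)$, up to additive constants. Indeed, a multiple of $h_A$ dominates any given height. Conversely, the torus has trivial Picard group, so $A$ is equivalent to a divisor supported on $D$, and such a divisor is at most a multiple of $\pi^*\Delta$.

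Adding $N(D,P)$ to both sides of Vojta's inequality, we see that his conjecture for $(X,D)$ is equivalent to the following statement. For every $S$ and $\varepsilon>0$,

$$\boxed{\ \sum_v g_v(P)\le N(D,P)+\varepsilon\bigl(h(x)+h(y)\bigr)+O(1)\ }\tag{V}$$

for all $P$ outside finitely many curves.

We shall freely use $|h(x-1)-h(x)|\le\log2$.

## 3. Proofs of (a) and (b)

**Proof of (a).** Every centre lies on $\widetilde L_1$, so it lies on exactly one exceptional curve. By induction, $F$ is reduced. No centre lies over $L_2\cup L_3$, and therefore

$$D\ge F+\pi^*L_2+\pi^*L_3.$$

Since $\operatorname{div}(x)=L_2-L_3$, we have $i_v(L_2)+i_v(L_3)\ge|\operatorname{ord}_v x|$. Hence

$$N(D,P)\ge\sum_{v\notin S}g_v(P)+N(x)+N(1/x).$$

On the other hand, Roth's theorem gives

$$\sum_{v\in S}g_v(P)\le h(x-1)-N(x-1)\le N(x)+N(1/x)+\varepsilon h(x)+O(1).$$

Together these give (V). ∎

**Proof of (b), for an arbitrary tower.** Divide the places $v\notin S$ with $v(x-1)>0$ into two sets: $T$, where $v(y)>0$, and $T'$, where $v(y)\le0$.

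We always have $g_v(P)\le v^+(x-1)$. For $v\in T'$ we have $g_v(P)=0\le v^+(x-1)-\gamma_v$. Summing and applying (1),

$$
\begin{aligned}
\sum_v g_v(P)&\le h(x-1)-\sum_{v\in T'}\gamma_v\\
&=h(x-1)-N^1(x-1)+\sum_{v\in T}\gamma_v\\
&\le N^1(x)+N^1(1/x)+\sum_{v\in T}\gamma_v+\varepsilon h(x)+O(1).
\end{aligned}
$$

The first three terms of the last line are sums of $\gamma_v$ over places where $x$ reduces to $0$, $\infty$ and $1$ respectively. These three sets of places are disjoint. At each such place, $x$ or $y$ is not a unit. By (3), the three terms therefore total at most

$$\sum_{v\notin S}\gamma_v\min\bigl(1,i_v(D)\bigr)\le N(D,P).$$

This proves (V), even with the counting function truncated. ∎

## 4. Proof of (c)

Given $x$, we apply (V) to a point with $y=(x-1)z$, where $z$ is an $S$-integer. We are free to multiply $z$ by $S$-units. This lets us make the left side of (V) nearly $h(x)$ and also avoid the exceptional curves.

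**Lemma.** *Assume Vojta's conjecture for a tower $(X,D)$. Fix $c\ge1$ and $0<\varepsilon<1$. Let $S$ be so large that $|S|\ge2/\varepsilon$, the ring of $S$-integers is principal, and $2$ is an $S$-unit.*

*Let $x\in k\setminus\{0,1\}$, and let $r_v\ge0$ $(v\notin S)$ be integers with $\sum r_v\gamma_v\le c\,(h(x)+1)$. Then there is $z\in k^*$, with $\operatorname{ord}_v z=r_v$ for all $v\notin S$, such that $P=(x,(x-1)z)$ satisfies*

$$(1-\varepsilon)h(x)\le N(D,P)+O(1).$$

*The constant is independent of $x$ and the $r_v$.*

**Proof.** Since $|S|\ge2/\varepsilon$, some $v_0\in S$ has $v_0^+(x-1)\le\frac{\varepsilon}{2}h(x-1)$.

Choose $z$ with the prescribed orders. By Dirichlet's theorem, the vectors $(v(u))_{v\in S\setminus\{v_0\}}$, for $S$-units $u$, form a lattice of full rank. After multiplying $z$ by an $S$-unit, we may therefore assume

$$v(z)=O(1)\qquad(v\in S\setminus\{v_0\}).\tag{5}$$

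Apply (V) with $\varepsilon/(2c+4)$ in place of $\varepsilon$. Let $f\ne0$ be a polynomial in two variables, of degree $d$, that vanishes on the exceptional curves in the torus. The finitely many $x$ for which $f(x,\cdot)$ is identically zero are absorbed in the $O(1)$, since $N(D,P)\ge0$. For any other $x$, replacing $z$ by one of $z,2z,\dots,2^dz$ makes $f(P)\ne0$. This preserves (5) and the prescribed orders.

By the product formula, $v_0(z)\le O(1)$. Hence $h(z)\le c\,h(x)+O(1)$, and $y=(x-1)z$ satisfies

$$h(x)+h(y)\le(c+2)h(x)+O(1).$$

For $v\notin S$ we have $g_v(P)=v^+(x-1)$. By (5), the same holds up to $O(1)$ for $v\in S\setminus\{v_0\}$. Also $g_{v_0}(P)\ge0$. So (V) gives

$$\Bigl(1-\frac\varepsilon2\Bigr)h(x)-O(1)\le\sum_v g_v(P)\le N(D,P)+\frac\varepsilon2h(x)+O(1).\qquad∎$$

**Proof of (c).** The right side of (2) does not increase when $S$ grows, so we may take $S$ as in the Lemma. Put $t=x-1$.

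Starting from $Q$, successive blowups on $\widetilde L_1$ take place at the origins of the charts $(t,y),(t,y/t),(t,y/t^2),\dots$. The corners over $Q$ that they create off $\widetilde L_1$ are the origins of the charts

$$(\alpha,\beta)=\bigl(t^{j+1}/y,\ y/t^{j}\bigr),\qquad j\ge1.$$

These charts do not meet $\widetilde L_1$, so further blowups on $\widetilde L_1$ leave them unchanged. The first centre off $\widetilde L_1$ is therefore the origin of one of them. Fix the corresponding $j$. In this chart $x=1+\alpha\beta$, and the boundary has equation $\alpha\beta x=0$.

Given $x$, let $n_v=\max(0,\operatorname{ord}_v t)$. Apply the Lemma with $c=j$ and

$$r_v=(j-1)n_v+\lceil n_v/2\rceil\le jn_v.$$

We bound $i_v(D)$ at the resulting point $P$, for each $v\notin S$. By (4), blowing up a corner never increases $i_v(D)$.

*Case $n_v>0$.* Here $x$ is a unit at $v$, and

$$\operatorname{ord}_v\alpha=\lfloor n_v/2\rfloor,\qquad\operatorname{ord}_v\beta=\lceil n_v/2\rceil.$$

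So $P$ reduces into our chart, where it meets the boundary with multiplicity $n_v$. By (4), blowing up the origin subtracts $\min(\operatorname{ord}_v\alpha,\operatorname{ord}_v\beta)=\lfloor n_v/2\rfloor$. Thus on $X$,

$$i_v(D)\le\lceil n_v/2\rceil\le(n_v+1)/2.$$

*Case $n_v=0$.* Here $z$ is a unit at $v$. If $x$ is integral at $v$, then $y$ is a unit. Otherwise $P=[1:y/x:1/x]$, and $y/x$ is a unit. In both cases,

$$i_v(D)\le i_v(\Delta)=|\operatorname{ord}_v x|.$$

Summing over $v\notin S$, the Lemma gives

$$(1-\varepsilon)h(x)\le\tfrac12N(x-1)+\tfrac12N^1(x-1)+N(x)+N(1/x)+O(1).$$

Now use $N(x-1)\le h(x)+O(1)$ and multiply by $2$. The result is (2), with $2\varepsilon$ in place of $\varepsilon$. For an $S$-unit $x$ we have $N(x)=N(1/x)=0$, so (2) gives (1). ∎

This completes the proof of Theorem 1.

## 5. Two complements

### Several points on $L_1$

The last proposition of [Y16] extends (a) and (b) to the case where $Q$ is replaced by distinct points $(a_1,0),\dots,(a_\ell,0)$ with $a_i\in k^*$. Our proofs cover this too.

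Vojta's inequality only becomes stronger as $S$ grows. So we may assume that all $a_i$ and all $a_i-a_j$ with $i\ne j$ are $S$-units, and use models over the $S$-integers. Let $F$ be the pullback of the sum of the first $\ell$ exceptional curves. Section 2 then applies with

$$g_v(P)=\sum_i\min\bigl(v^+(x-a_i),v^+(y)\bigr).$$

Roth's theorem for the targets $0,\infty,a_1,\dots,a_\ell$ says that

$$(\ell-\varepsilon)h(x)\le\sum_iN(x-a_i)+N(x)+N(1/x)+O(1)\qquad(x\ne0,a_1,\dots,a_\ell).$$

The $abc$ conjecture implies the same inequality with $N^1$ in place of $N$ [vF], a fact also used in [Y16].

With these two inputs, the proofs in Section 3 apply after summing over $i$. In (a), $F$ is still reduced. In (b), the sets of places are still disjoint, because $0,\infty,a_1,\dots,a_\ell$ are distinct modulo every $v\notin S$.

### Proof of Theorem 2

Section 3 shows that $abc$ implies Vojta's conjecture for every tower. For the converse, fix $m\ge1$ and put $z=y/(x-1)$.

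On $X_1$, the curve $\widetilde L_1$ meets the three curves $C=L_2,\ E_1,\ L_3$. At these corners we have local coordinates $(t,z)$ over $\mathbb Z$, with $t=x,\ x-1,\ 1/x$ respectively. In each case $C=\{t=0\}$ and $\widetilde L_1=\{z=0\}$.

Over each of the three corners, blow up $m$ times, at the origins of the successive charts

$$(t,z),\ (t/z,z),\ \dots,\ (t/z^{m-1},z).$$

In each chart, the first coordinate defines the strict transform $\widetilde C$. Let $(X,D)$ be the resulting tower.

Given $x$, let

$$n_v=\max\bigl(\operatorname{ord}_vx,\ \operatorname{ord}_v(x-1),\ \operatorname{ord}_v(1/x)\bigr)\ge0.$$

At most one of the three orders is positive, and $\sum_{v\notin S} n_v\gamma_v\le3h(x)+\log2$. Apply the Lemma with $c=3$ and $r_v=\lceil n_v/m\rceil$. We claim that $i_v(D)\le r_v$ for all $v\notin S$.

If $n_v=0$, then $x$ and $y$ are units at $v$, so $i_v(D)=0$.

If $n_v>0$, then on $X_1$ the point $P$ reduces to one of the three corners. There it meets $C$ with multiplicity $n_v$ and the boundary with multiplicity $n_v+r_v$. As long as $i_v(\widetilde C)>0$, the point reduces to the next centre. That blowup lowers both $i_v(\widetilde C)$ and $i_v(D)$ by $\min(i_v(\widetilde C),r_v)$. Since $mr_v\ge n_v$, the $m$ blowups lower both by $n_v$ in total. This proves the claim.

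For $n_v>0$ we have $r_v\le1+n_v/m$, so the Lemma gives

$$(1-\varepsilon)h(x)\le N^1(x-1)+N^1(x)+N^1(1/x)+\frac3m\,h(x)+O(1).$$

This holds for all sufficiently large $S$, and hence for every $S$. Since $m$ and $\varepsilon$ are arbitrary, (1) follows. ∎
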